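# Holographic BKT transitions with full backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum phase transition that occurs when a scalar field violates the Breitenlohner-Freedman bound in the AdS$_2$ throat of a charged black brane. The Einstein, Maxwell and scalar equations are treated nonlinearly, for any charge and any nonnegative quartic coupling. We prove that when the bound is obeyed there is no homogeneous hairy brane at any temperature. Just beyond the bound, we prove that every hairy brane obeys Berezinskii-Kosterlitz-Thouless scaling, and we express its energy in terms of its condensate. For a neutral scalar we construct the full Efimov tower down to zero temperature. We also find how the spin stiffness and the spin wave velocity of the holographic antiferromagnet vanish at the critical point.

## I. Introduction

A quantum critical point is usually located by asking when the disordered phase becomes linearly unstable. This test can mislead, because an ordered state of finite amplitude may appear earlier and make the transition first order. In a theory with a gravity dual the question can be settled, provided that one controls all the relevant solutions of the nonlinear bulk equations. In this paper we do so for the simplest holographic models of magnetism and superconductivity.

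### A. The AdS$_2$ instability

A scalar of mass $m$ and charge $q$ destabilizes the extremal charged brane in AdS$_4$ when it violates the Breitenlohner-Freedman (BF) bound of the near horizon AdS$_2$ [2–4]. With the conventions of [1] and unit AdS radius, this happens for

$$
m^2<m_c^2\equiv\frac{q^2}{2}-\frac32 .
$$

In this range we define

$$
\nu=\sqrt{\frac{m_c^2-m^2}{6}},\qquad \Lambda_n=e^{-n\pi/\nu},\qquad n=1,2,\dots
$$

Iqbal, Liu, Mezei and Si [1], building on [5], argued that the transition at $m_c^2$ is of the Berezinskii-Kosterlitz-Thouless (BKT) type. They found a critical temperature of order $\Lambda_1$ and a tower of Efimov states with condensates of order $\Lambda_n^{1/2}$. Their evidence was a scaling argument and numerics for a probe scalar. The same behavior was found for probe branes in [6]. The free energy and the response functions were later obtained by matched expansions [7] and from an effective theory [8]. These treatments start from a long, nearly undeformed throat, so they do not constrain solutions of other kinds.

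Backreacted solutions have been found numerically [3, 9–11]. In particular, Horowitz and Roberts [10] observed that their $m^2=0$ ground states approach the extremal brane at the threshold. Rigorous results include linear stability on fixed backgrounds [12], growing modes and small hair for spherical black holes [13], and the absence of smooth extremal horizons with charged hair [14]. To our knowledge it has not been shown that the BF bound is the nonlinear threshold, or that all backreacted solutions obey BKT scaling.

### B. Results

We consider static, homogeneous and isotropic solutions in the standard quantization, with quartic coupling $\lambda\ge0$. We fix the charge density so that the extremal brane has its horizon at $r=1$ and chemical potential $\mu=\sqrt3$. Let $\Phi$ be the condensate, $s$ the entropy density, $\varepsilon$ the energy density and $\varepsilon_0$ its extremal value.

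Throughout, $c$ and $C$ are positive constants that depend only on $q$ and $\lambda$, and $A\asymp B$ means $cB\le A\le CB$. The symbols $o(\cdot)$ refer to $\nu\to0$ and are uniform over solutions.

**1. No hair.** If $m^2\ge m_c^2$, there is no hairy brane at any temperature.

**2. BKT scaling.** For small $\nu$, every hairy brane whose scalar has $n-1$ zeros satisfies

$$
\kappa^2Ts+\Phi^2\asymp\Lambda_n,\qquad\text{and, if }\lambda>0,\qquad T+\Phi^2\asymp\Lambda_n . \tag{1}
$$

Its energy is

$$
\kappa^2(\varepsilon-\varepsilon_0)=-\tfrac32\gamma^2\Phi^2+o(\Lambda_n). \tag{2}
$$

The constant $\gamma>0$ is defined in (19) by a linear equation and does not depend on $\lambda$.

**3. Existence.** For $q=0$, $\lambda>0$ and small $\nu$, hairy branes exist for every $n$, at arbitrarily low temperatures and at $T=0$.

**4. Spin waves.** In the antiferromagnet of [1], with bulk $SU(2)$ coupling $g_A$, the nodeless state at $T\ll\Lambda_1$ has spin stiffness and spin wave velocity

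$$
\rho_s=\frac{\pi}{2\nu^3}\,\frac{\varepsilon_0-\varepsilon}{\mu^2}\,\big(1+o(1)\big),\qquad v_s\asymp g_A\,\nu^{-3/2}e^{-\pi/2\nu}. \tag{3}
$$

The behavior of $v_s$ at the quantum critical point was left open in [1].

The paper is organized as follows. Section II sets up the equations. Section III constructs a barrier for the decay rate of the scalar, which proves the no-hair theorem. Section IV uses the same barrier to analyze the transition. Section V constructs the neutral solutions and section VI treats spin waves. We conclude in section VII. Two derivations are given in the appendices.

## II. Backreacted branes at a finite density

### A. Setup

The Lagrangian is

$$
2\kappa^2\mathcal L=\mathcal R+6-G_{MN}G^{MN}-\tfrac12|(\partial-iqB)\chi|^2-V,\qquad V=\tfrac12m^2|\chi|^2+\tfrac\lambda4|\chi|^4 ,
$$

with $G=dB$. For $q=0$ this is the model of [1] after a rescaling of $\chi$, and the probe limit used there is $\lambda\to\infty$. For $\lambda=0$ it is the standard holographic superconductor [3].

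We take $\chi(\ell)$ real, $B=B_t(\ell)\,dt$, and

$$
ds^2=-N^2dt^2+d\ell^2+S^2d\vec x^{\,2}.
$$

A dot denotes $d/d\ell$. It is convenient to use the scale invariant variables

$$
h=\frac{\dot S}{S},\qquad w=\frac{\dot N}{N}-h,\qquad E=\frac{\sqrt2\,\dot B_t}{N},\qquad b=\frac{\sqrt2\,B_t}{N}.
$$

We also set

$$
\beta=\frac{q^2}{2},\qquad \Omega=NS^2,\qquad \theta=\frac{\dot\Omega}{\Omega}=w+3h,\qquad M=m^2-\beta b^2+\lambda\chi^2 .
$$

The field equations are

$$
\begin{aligned}
\dot h&=hw-\tfrac14\dot\chi^2-\tfrac14\beta b^2\chi^2, &\qquad \dot w&=-\theta w+E^2+\tfrac12\beta b^2\chi^2,\\
\dot E&=-2hE+\tfrac12\beta b\chi^2, & \dot b&=E-(w+h)b,\\
\ddot\chi&=-\theta\dot\chi+M\chi ,
\end{aligned}\tag{4}
$$

together with the constraint

$$
E^2+4wh+6h^2=6+P,\qquad P\equiv\tfrac12\dot\chi^2-\tfrac12M\chi^2+\tfrac\lambda4\chi^4 . \tag{5}
$$

Define $\psi=-\dot\chi/\chi$ and $\tau=w-bE$. Equations (4) and (5) imply

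$$
\dot\psi=\psi^2-\theta\psi-M,\qquad \dot\tau=-\theta\tau, \tag{6}
$$

$$
\dot\theta+\theta^2-6=h(2w+3h)+\tfrac14\chi^2\left(-2m^2+\beta b^2-\lambda\chi^2-\psi^2\right). \tag{7}
$$

The constant $\Omega\tau=\kappa^2Ts$ is the Noether charge of [9].

The extremal brane has $\chi=\tau=0$, $S=r$ and $N=rh$. In terms of $\zeta=1/r$,

$$
h^2=f(\zeta)\equiv1-4\zeta^3+3\zeta^4,\qquad E=\sqrt6\,\zeta^2,\qquad bh=\sqrt6\,\zeta(1-\zeta). \tag{8}
$$

It runs from the AdS$_2$ fixed point ($h=0$, $b=1$, $w=E=\sqrt6$) to the AdS$_4$ fixed point ($h=1$, $w=E=b=0$).

### B. Boundary conditions

By a *hairy brane* we mean a solution on $\ell_0<\ell<\infty$, with $\ell_0\ge-\infty$ and $\chi\not\equiv0$, that satisfies two conditions.

- As $\ell\to\infty$ it tends to the AdS$_4$ fixed point, with $N/S\to1$ and $\chi\simeq\Phi S^{-\Delta}$. Here $\Delta=\frac32+\sqrt{m^2+9/4}$, and so $\psi\to\Delta\ge\frac32$.
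- As $\ell\to\ell_0$ we have $N,B_t,\psi\to0$, and $Ts\ge0$.

The second condition holds at every regular nonextremal horizon. It also holds for the known $T=0$ geometries, namely those ending on AdS$_2$, Lifshitz or AdS$_4$ fixed points [1, 9] and the singular solutions of [10].

Every hairy brane obeys

$$
h>0,\qquad E,\tau,w\ge0,\qquad 0\le b<1 . \tag{9}
$$

First, $Sh/N$ is nonincreasing by (4) and tends to $1$, so $h>0$. In particular $\Omega\to0$ at $\ell_0$. Next, $S^2B_t\dot B_t/N$ is nondecreasing. If it were negative somewhere, $B_t^2$ would grow all the way inward and could not vanish at $\ell_0$. We may therefore take $b,E\ge0$, and then $w=\tau+bE\ge0$. Finally, $N^2(1-b^2)$ vanishes at $\ell_0$ and has derivative $2N^2(h+\tau)>0$.

When $\beta>m^2$ we also have

$$
\lambda\chi^2\le\beta-m^2 . \tag{10}
$$

Otherwise there would be a point that violates (10) and has $\psi>0$. Going inward from it, $|\chi|$ grows and $M$ stays above a positive constant for as long as $\psi>0$. Since $\dot\psi\le\psi^2-M$ there, $\psi$ can neither reach zero nor tend to it. This contradicts the inner boundary condition.

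## III. A sharp no-hair theorem

The decay rate $\psi$ must climb from $0$ to $\Delta$. We will obstruct this with a barrier $X$ satisfying

$$
\tfrac14\le X\le\psi_c\equiv\sqrt{3/2}<\Delta .
$$

If $\theta\ge\sqrt6$ everywhere, the constant $X=\psi_c$ suffices. This is the mechanism behind McKean's bound on the Laplacian [15]. The difficulty is that backreaction can lower $\theta$.

Set $Y=X-\psi$. By (6),

$$
\dot Y=\Sigma+(2X-\theta)Y-Y^2,\qquad \Sigma\equiv\dot X+\theta X-X^2+M . \tag{11}
$$

Any hairy brane has a first point $\ell_1$ at which $Y=0$. There $\Sigma\le0$, and $\chi$ has no zero for $\ell\le\ell_1$.

We treat both sides of the transition together by putting $\nu=0$ when $m^2\ge m_c^2$. Otherwise we assume $\nu\le1/20$. Let $\beta_*=m^2+\frac32+6\nu^2\ge\beta$, so that

$$
M\ge-\tfrac32-6\nu^2+\beta_*(1-b^2)+\lambda\chi^2 . \tag{12}
$$

We use different barriers in two ranges of $\beta_*$.

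### A. Heavier scalars: $\beta_*\ge2/3$

Here the barrier depends on the gauge potential:

$$
X=\psi_c\,\frac{6+5b-b^2}{10}.
$$

Let $\alpha=(5+4b+b^3)/10\ge\frac12$. From (4) and $w=\tau+bE$,

$$
\frac{\dot X+\theta X}{\psi_c}=\alpha E+\frac{6+b^2}{10}\,\tau+\frac{18+10b-b^2}{10}\,h\ \ge\ \alpha\left(E+\tfrac7{10}\tau+\tfrac{27}{10}h\right).
$$

The inequality amounts to $(1-b)(25-3b+7b^2)\ge0$ and $45-8b-10b^2-27b^3\ge0$. The constraint (5) gives

$$
\left(E+\tfrac23\tau+\tfrac52h\right)^2-(6+P)=(5-4b)Eh+\tfrac43E\tau+\left(\tfrac23\tau-\tfrac12h\right)^2\ge0 .
$$

Hence

$$
\dot X+\theta X\ge\psi_c\,\alpha\left(\sqrt{6+P}+\frac{\tau}{30}+\frac h5\right)>0 . \tag{13}
$$

For the other terms in $\Sigma$ we use the identity

$$
3\alpha-X^2-\tfrac32+\tfrac23(1-b^2)=\frac{(1-b)(76+256b-261b^2+9b^3)}{600}\ge\frac{1-b}{8}.
$$

The last step holds because the cubic is concave on $[0,1]$, with end values $76$ and $80$. Combining this with (12) and (13), we find that wherever $P\ge0$,

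$$
\Sigma\ge\frac{1-b}{8}+\frac12\left(\sqrt{6+P}-\sqrt6+\frac\tau{30}+\frac h5\right)-6\nu^2 . \tag{14}
$$

Although $P$ can be negative in general, it is positive at $\ell_1$. There $\Sigma\le0$ and (13) give $X^2-M>0$, while (5) gives $P\ge\frac12\chi^2(X^2-M)$.

If $\nu=0$, (14) now gives $\Sigma(\ell_1)>0$, a contradiction. If $\nu>0$, it shows that $1-b$, $\tau$, $h$ and $P$ are $O(\nu^2)$ at $\ell_1$. So is $\chi^2$, since (13) then gives $X^2-M\ge\frac32$.

### B. Lighter scalars: $\beta_*<2/3$

Let $z=\lambda\chi^2$. By (10), $z\le\frac32+6\nu^2$, and therefore $M<\frac23$. We take

$$
X=\psi_c\left(1-\frac z2\right).
$$

Consider the initial interval on which $-\frac13\le\psi\le X$. On it,

$$
-2m^2-z-\psi^2\ge\tfrac53+12\nu^2-z-\max\left(\tfrac19,X^2\right)\ge\tfrac1{18}.
$$

The last inequality needs to be checked only at the two ends of the range of $z$, by convexity. Equation (7) then gives

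$$
\frac{d}{d\ell}\Big[\Omega^2(\theta^2-6)\Big]\ge\left(h\theta+\frac{\chi^2}{72}\right)\frac{d\,\Omega^2}{d\ell}.
$$

At $\ell_0$ we have $\Omega\to0$, while $\Omega\theta$ is bounded below by the constant $\Omega\tau$. Integrating, we first obtain $\theta>\sqrt6$. It follows that $\chi^2/\Omega$ is nonincreasing, and so is $h/\Omega$ by (4). Using these two facts in the integral gives

$$
\theta^2-6\ge\tau^2+h+\frac{\chi^2}{108}. \tag{15}
$$

At $\psi=-\frac13$ we would have $\dot\psi>\frac19+\frac{\sqrt6}{3}-\frac23>0$, so the solution cannot leave through the lower boundary. Thus (15) holds up to $\ell_1$. Using $\dot X=\psi_cz(X-Y)$ and (12),

$$
\Sigma\ge(\theta-\sqrt6)X+z-\tfrac38z^2-6\nu^2-\psi_czY\ \ge\ \tfrac14(\theta-\sqrt6)-6\nu^2-\psi_czY . \tag{16}
$$

If $\nu=0$, we again find $\Sigma(\ell_1)>0$. **This completes the proof of result 1.**

If $\nu>0$, (15) and (16) show that $\theta-\sqrt6$, $\tau^2$, $h$ and $\chi^2$ are $O(\nu^2)$ at $\ell_1$. By (5), both $E$ and $w$ then equal $\sqrt6+O(\nu^2)$. Hence $1-b=(\tau+E-w)/E=O(\nu)$.

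## IV. The quantum phase transition

Now let $\nu>0$ be small. We have just seen that the barrier can be crossed only very near the AdS$_2$ fixed point. Every hairy brane must therefore contain a long throat, however large the scalar is further inside.

### A. The throat

Let $\xi=\sqrt6\,\ell$, with a prime for $d/d\xi$. We measure the distance from the fixed point by

$$
\mathcal D=\max(h,\tau,y,\mathcal N),\qquad y=1-b,\qquad \mathcal N=\left(\chi'+\tfrac12\chi\right)^2+\tfrac1{16}\chi^2 .
$$

Fix a small $\delta$, independent of $\nu$. Let $I=[\xi_-,\xi_+]$ be the maximal interval containing $\xi_1=\sqrt6\,\ell_1$ on which $\mathcal D\le\delta$. On $I$, the constraint gives $E,w,\theta=\sqrt6+O(\mathcal D)$, and (4) becomes

$$
\begin{aligned}
h'&=(1+O(\delta))\,h+O(\mathcal N), &\qquad \tau'&=-(1+O(\delta))\,\tau,\\
y'&=-(2+O(\delta))\,y+O(h+\tau), & -\tfrac32\mathcal N&\le\mathcal N'\le-\tfrac12\mathcal N .
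\end{aligned}
$$

Both ends of $I$ are finite, because $\mathcal N$ grows inward and $h\to1$ outward. The end $\xi_-$ lies outside $\ell_0$, because $\dot N/N$ is bounded on $I$. Since $\mathcal D(\xi_1)=O(\nu)$ and $|\mathcal D'|\le C\mathcal D$, both ends recede from $\xi_1$ as $\nu\to0$.

Integrate $\mathcal N$ and $\tau$ outward, then $h$ inward, and then $y$ outward. This gives

$$
\mathcal D\le Ce^{-\sigma/2},\qquad \sigma\equiv\min(\xi-\xi_-,\ \xi_+-\xi).
$$

The rescaled field $u=\sqrt\Omega\,\chi$ obeys $\ddot u=(M+\frac14\theta^2+\frac12\dot\theta)u$. On $I$ this reads

$$
u''+\nu^2u=p\,u,\qquad |p|\le Ce^{-\sigma/2}. \tag{17}
$$

All nonlinear effects are contained in $p$.

### B. The two ends of the throat

The argument of [1] places Dirichlet walls at both ends of the throat. We now derive the corresponding statement. There is a constant $C_0$ such that, for each large $L$ and sufficiently small $\nu$,

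$$
0<\frac{u}{u'}\le C_0L\ \ \text{at }\xi_-+L,\qquad 0<-\frac{u}{u'}\le C_0L\ \ \text{at }\xi_+-L . \tag{18}
$$

*Inner end.* On $[\xi_-,\xi_1]$ we have $Y\ge0$ and

$$
\dot Y\ge c\,\mathcal D^2-6\nu^2-C\mathcal DY-Y^2 .
$$

In case A this follows from (14), since $P\ge c\mathcal N$ on $I$. In case B it follows from (15) and (16), since there $\mathcal N\le C\chi^2$ and $y\le C(\tau+h+\mathcal N)$.

On $[\xi_-,\xi_-+1]$ we have $\mathcal D\ge c$, and therefore $Y(\xi_-+1)\ge c$. Beyond this point we use

$$
\frac{d}{d\ell}\frac1Y\le1+\frac{6\nu^2}{Y^2}+\frac{C\mathcal D}{Y},\qquad \int_I\mathcal D\,d\xi\le C .
$$

Gronwall's inequality gives $1/Y\le CL$ at $\xi_-+L$. Since $\dot u/u=Y+O(\mathcal D)$, the first part of (18) follows.

*Outer end.* Let $\chi_0$ solve the linear scalar equation on the extremal brane (8) at $m^2=m_c^2$, normalized by $\chi_0\simeq r^{-\Delta}$ at infinity. In Appendix A we show that $\chi_0>0$ and

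$$
\chi_0\simeq\frac{\gamma}{\sqrt{r-1}}\log\frac1{r-1}\qquad(r\to1),\qquad \gamma>0 . \tag{19}
$$

We also show that, for $\xi\ge\xi_+-L$, the geometry converges to (8) and $\chi/\Phi$ converges to $\chi_0$ as $\nu\to0$, and that $\chi$ has no zeros there. Near the horizon of (8), $\Omega\simeq\sqrt6(r-1)$ and $\xi\simeq\log(r-1)+\text{const}$. Thus $\sqrt\Omega\,\chi_0$ is asymptotically linear in $\xi$, with slope $-6^{1/4}\gamma$. This gives the second part of (18).

### C. BKT scaling and Efimov states

Introduce Prüfer variables by $\nu u=\mathcal A\sin\varphi$ and $u'=\mathcal A\cos\varphi$. Equation (17) becomes

$$
\varphi'=\nu-\frac p\nu\sin^2\varphi,\qquad \frac{\mathcal A'}{\mathcal A}=\frac p\nu\sin\varphi\cos\varphi .
$$

By (18), the bound $|\sin\varphi|<(C_0+2)\nu\sigma$ holds at the two points where $\sigma=L$. For as long as it holds,

$$
|\varphi'-\nu|\le C\nu\sigma^2e^{-\sigma/2},\qquad |\mathcal A'/\mathcal A|\le C\sigma e^{-\sigma/2}.
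$$

For large $L$ this implies $0<\varphi'<2\nu$, so the bound persists from each end to the middle of $I$.

All zeros of $\chi$ lie in the region $\sigma>L$. If there are $n-1$ of them, $\varphi$ advances by $n\pi+O(\nu)$ across this region. We conclude that

$$
\xi_+-\xi_-=\frac{n\pi}{\nu}+O(1),\qquad \mathcal A^2=\sqrt6\,\gamma^2\Phi^2\left[1+O(Le^{-L/2})+o(1)\right]\quad(\sigma\ge L). \tag{20}
$$

Moreover, $u^2+u'^2\le C\Phi^2(1+\sigma)^2$ on all of $I$.

Now $\Omega(\xi_+)\asymp1$ and $\Omega'/\Omega=1+O(\mathcal D)$, so $\Omega(\xi_-)\asymp\Lambda_n$. By (18) and (20), $\Omega\mathcal N\asymp\Phi^2$ at $\xi_-$. Therefore

$$
\kappa^2Ts+\Phi^2\asymp\Lambda_n\,(\tau+\mathcal N)\big|_{\xi_-}.
$$

The last factor is at most $2\delta$. Suppose that it tended to zero along a sequence of solutions with $\nu\to0$. Then $h(\xi_-)\to0$ as well, so $y(\xi_-)=\delta$. The limiting solution has $h=\tau=\chi=0$ and $b'=1-b^2$, that is $b=\tanh(\xi-\text{const})$. This solution is regular and becomes negative a finite distance inward. By continuous dependence on initial data, the hairy branes would do the same, contrary to (9). This proves the first part of (1).

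For $\lambda>0$ we can also bound $T$. By (10) and (5), the values of $\chi$ and $E$ at a regular horizon lie in a compact set. Put the horizon at $\ell=0$. Then $N/(2\pi T\ell)\to1$ and $\ell\tau\to1$ as $\ell\to0$, uniformly in these data. Hence $N\ge cT$ is reached before $\xi_-$. Since $N$ and $S$ increase outward and $S\asymp1$ on $I$, we get $T\le C\Lambda_n$ and $\kappa^2s\le C$. The second part of (1) follows.

Equation (2) is derived in Appendix B. At $T=0$ it combines with (1) to give

$$
\kappa^2(\varepsilon_0-\varepsilon)\asymp e^{-n\pi/\nu}.
$$

Thus for small $\nu$ every zero temperature hairy brane lies below the extremal brane, and the nodeless ones lie lowest. The condensation energy vanishes faster than any power of $m_c^2-m^2$.

## V. Neutral solutions and the zero temperature limit

Let $q=0$, $\lambda>0$, and let $\nu$ be small. The potential has its minimum at $\chi_*=\sqrt{-m^2/\lambda}$. We show by shooting that, for each horizon value $\chi_h\in(0,\chi_*)$ and each $n$, there is a hairy brane with $n-1$ zeros.

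The shooting parameter is the horizon field $E_h$. Near the horizon, (5) gives $h\simeq\frac14(E_{\max}^2-E_h^2)\,\ell$, where $E_{\max}^2=6-V(\chi_h)$. For $q=0$,

$$
P=\tfrac12\dot\chi^2-V,\qquad \dot P=-\theta\dot\chi^2 .
$$

So for as long as $h\ge0$ we have $|\chi|\le\chi_h$ and $P\ge0$, and all variables stay bounded away from the horizon. There are three possible outcomes.

(a) The function $h$ reaches zero. It then becomes negative, since $Sh/N$ is strictly decreasing.

If $h$ stays positive, LaSalle's invariance principle applied to $P$ gives $\chi,\dot\chi\to0$. Here we use that $\theta$ cannot vanish on an interval, because $\theta=0$ implies $\dot w=E^2\ge6$. Also, $E$ decreases to a limit.

(b) If $E\to0$, (4) and (5) show that the solution tends to AdS$_4$.

(c) Otherwise $h$ is integrable, so $h\to0$ and $E,w\to\sqrt6$. Since $m^2<-\frac32$, the scalar then has infinitely many zeros.

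Outcome (a) is an open condition. So is (b), because the AdS$_4$ fixed point is attracting for $m^2<0$. The value $E_h=E_{\max}$ gives (a). The value $E_h=0$ gives (b), since (5) then forbids $h=0$. For this value $\chi$ has no zeros, since crossing the barrier requires $E\approx\sqrt6$. The first $E_*>0$ that is not of type (b) is therefore of type (c).

Let $E_n$ be the infimum of the values $E_h<E_*$ for which $\chi$ has at least $n$ zeros. Zeros are simple and persist under perturbation, so such values exist, and the solution at $E_n$ has at most $n-1$ zeros.

Near AdS$_4$ the region $\psi<\frac32$ is invariant and contains no zeros of $\chi$. If the solution at $E_n$ entered it, all nearby solutions would have the same number of zeros, contradicting the definition of $E_n$. This solution is therefore normalizable. Nearby solutions gain at most one zero, because after a zero near AdS$_4$ they enter $\psi<\frac32$. Hence it has exactly $n-1$ zeros.

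Finally, let $\chi_h\to\chi_*$ at fixed $\nu$ and $n$. The distance from the horizon to $\xi_-$ diverges, since $\chi\equiv\chi_*$ solves the scalar equation. On this stretch $\dot N/N\ge\theta/3\ge\sqrt6/3$, so $T\to0$.

Centered at $\xi_-$, a subsequence converges to a solution on the whole line with $\tau=0$. The estimates of section IV are uniform, so the limit is normalizable, has $n-1$ zeros, and has $\Phi^2\asymp\Lambda_n$. Going inward, $P$ and $E$ increase to finite positive limits. The invariance principle then gives $\chi\to\chi_*$ and $\dot\chi,h\to0$.

The limit is a fully backreacted flow from AdS$_4$ to the infrared AdS$_2\times\mathbb R^2$ identified in [1]. This proves result 3.

## VI. Spin waves near the critical point

Following [1], we promote the neutral scalar to an $SU(2)$ triplet and add $-F^a_{MN}F^{aMN}/4g_A^2$ to $2\kappa^2\mathcal L$. Transverse fluctuations are charged under the unbroken $U(1)$, so they do not mix linearly with the metric or with $B$. The derivation in [1] of the long wavelength relation $v_s^2=\rho_s/\chi_\perp$ therefore applies to our backgrounds. At $T=0$ we take this ratio as the definition of $v_s^2$.

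In variational form, the stiffness and the transverse susceptibility are

$$
2\kappa^2\rho_s=\inf_a\int d\ell\,N\left(\frac{\dot a^2}{g_A^2}+\chi^2a^2\right),\qquad
2\kappa^2\chi_\perp=\inf_a\int d\ell\,\frac{S^2}{N}\left(\frac{\dot a^2}{g_A^2}+\chi^2a^2\right).
$$

Both require $a(\infty)=1$, and the second also requires $a(\ell_0)=0$. We hold $g_A$ fixed and take $n=1$. We take $T/\Lambda_1$ small enough that (1) gives $\Phi^2\asymp\Lambda_1$.

Consider first $\int N\chi^2d\ell$. The region outside $\xi_+$ contributes $O(\Phi^2)$. The region inside $\xi_-$ contributes $O(\Lambda_1)$, since $\chi$ is bounded and $\dot N/N\ge\sqrt6/3$ there. In the throat, Gauss's law $S^2E=\sqrt6$ gives $S=1+O(\mathcal D)$. Using (20), we obtain

$$
\int N\chi^2\,d\ell\simeq\frac{\mathcal A^2}{\sqrt6\,\nu^3}\int_0^\pi\sin^2\varphi\,d\varphi\simeq\frac{\pi\gamma^2\Phi^2}{2\nu^3}, \tag{21}
$$

with relative errors $o(1)$.

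The trial function $a=1$ bounds $2\kappa^2\rho_s$ from above by (21). By the Cauchy-Schwarz inequality, any $a$ that does at least as well satisfies

$$
|1-a|^2\le\frac{Cg_A^2\Lambda_1}{\nu^3}\int_\ell^\infty\frac{d\ell}{N}\le\frac{Cg_A^2}{\nu^3}\,e^{-(\xi-\xi_-)}\qquad\text{on } I .
$$

So $a=1+o(1)$ once $\xi-\xi_-\ge4\log(1/\nu)$. The omitted part of the throat contributes only $O(\Phi^2\log^3(1/\nu))$ to (21). Hence $2\kappa^2\rho_s$ is asymptotic to (21).

For $\chi_\perp$, drop the $\chi^2$ term. The minimizer is then $a=B_t/\mu$, which gives the lower bound $\sqrt3/(g_A^2\mu)\to g_A^{-2}$. With this same $a$, the dropped term equals $\int\Omega\,b^2\chi^2\,d\ell/2\mu^2$, which tends to zero. Thus $2\kappa^2\chi_\perp\to g_A^{-2}$, and

$$
\rho_s\simeq\frac{\pi\gamma^2\Phi^2}{4\kappa^2\nu^3},\qquad v_s^2\simeq\frac{\pi g_A^2\gamma^2\Phi^2}{2\nu^3}.
$$

Combining these with (1) and (2), and restoring $\mu$, gives (3). The constants $\gamma$, $\kappa$, $\lambda$ and $g_A$ all drop out of the ratio of stiffness to condensation energy.

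The power $\nu^{-3}$ can be understood from the momentum dependence of the infrared exponent discussed in [7]. Twisting the order parameter with wave number $k$ shifts $\nu^2$ by $-k^2/6$, and so shifts $\log\Lambda_1$ by $-\pi k^2/12\nu^3$. Equating the resulting loss of condensation energy to $\frac12\rho_sk^2$ reproduces (3), including its coefficient. This is a heuristic but independent check of (2) and (21).

## VII. Discussion and conclusions

We have shown that the AdS$_2$ BF bound is the exact threshold for homogeneous hair, at any strength of the backreaction. No homogeneous state can preempt the BKT point by a first order transition, and just past that point all hairy branes obey BKT scaling. In the antiferromagnet, the coherence length $\sqrt{\rho_s/(\varepsilon_0-\varepsilon)}$ diverges as $(m_c^2-m^2)^{-3/4}$. This differs from the exponent $1/2$ of the correlation length in the disordered phase [7].

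Some questions remain. We proved existence only for $q=0$ and $\lambda>0$. In the other cases our bounds apply to every solution, but for existence we rely on [3, 9, 10]. We have not shown uniqueness at fixed $n$ and $T$, nor determined the order one constants in (1). Inhomogeneous phases, the alternative quantization and $1/N$ corrections lie outside our analysis.

## Appendix A: The outer region

### 1. The critical linear mode

On the extremal brane, integrating (7) as in section III B gives $\theta>\sqrt6$. Also $M\ge-\frac32$ at $m^2=m_c^2$. The function $W=\Omega e^{-\psi_c\ell}(\dot\chi_0+\psi_c\chi_0)$ obeys

$$
\dot W=\Omega e^{-\psi_c\ell}\left(M+\psi_c\theta-\tfrac32\right)\chi_0 ,
$$

and the bracket is positive. At large $\ell$ we have $\chi_0>0$ and $W<0$. Going inward, $W$ decreases while $\chi_0>0$, and $\chi_0$ increases while $W<0$. Hence $\chi_0>0$ everywhere, and $W$ stays below a negative constant as $\ell\to-\infty$.

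The function $u_0=\sqrt\Omega\,\chi_0$ obeys $u_0''=O(e^{\xi})\,u_0$, so it is asymptotically linear as $\xi\to-\infty$. Its limiting slope is a positive multiple of $W(-\infty)$, which is negative. This proves (19).

### 2. Convergence to the extremal brane

Take any sequence of hairy branes with $\nu\to0$, centered at $\xi_+$. Since $\xi_+-\xi_-\to\infty$, both $\tau$ and $\mathcal N$ tend to zero at $\xi_+$. Any limit has $\chi=\tau=0$ and lies on the unstable manifold of the AdS$_2$ fixed point, so it is the solution (8). By continuous dependence, the solutions reach points at distance $o(1)$ from the AdS$_4$ fixed point.

In a small fixed neighborhood of that point, $\tau$, $E$ and $b$ decay exponentially. The region $\psi\le\frac32$ is invariant there, because $\dot\psi\approx-\frac94-m^2<0$ on its boundary.

We claim that the solutions do not enter this region. If they did, normalizability would force them to leave the neighborhood, which requires $|\chi|$ to grow to a fixed size. There are two cases.

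- Suppose $m_c^2<0$, or $m_c^2=\lambda=0$. Then $M<0$ in the neighborhood. While $\psi<0$, $|\dot\chi|$ decays exponentially. Once $0\le\psi\le\frac32$, $\psi$ stays in that range. So $\chi$ remains $o(1)$, and the solution cannot leave.
- Otherwise the limiting potential has $V'>0$ for $\chi>0$. Center the solutions at the exit point and take a limit. It has $w=E=b=0$ and, up to the sign of $\chi$, starts with $\chi>0$ and $\dot\chi\ge0$. It obeys $\ddot\chi+3h\dot\chi=V'$ and $\dot h=-\frac14\dot\chi^2$. Thus $\dot\chi$ becomes bounded below by a positive constant, and $h$ turns negative at a finite distance. This contradicts (9).

So $\psi>\frac32$ from then on. The scalar has no further zeros and remains $o(1)$, and the solutions approach AdS$_4$ at a uniform exponential rate.

The scalar equation is then a linear equation for $\chi/\Phi$ whose coefficients converge, with uniformly integrable tails. It follows that $\chi/\Phi\to\chi_0$ together with its derivative, and that $|\chi|+|\dot\chi|\le C|\Phi|S^{-\Delta}$ for $\xi\ge\xi_+$. With the charge density fixed by $S^2E\to\sqrt6$, the functions $N$ and $S$ converge as well, and $\mu\to\sqrt3$.

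## Appendix B: The condensation energy

For any solution, define $\zeta$ by $E=\sqrt6\,\zeta^2$, and let

$$
H=S^3\left[f(\zeta)-h^2\right].
$$

At infinity $S\zeta\to1$ and $h^2\simeq1-\kappa^2\varepsilon/S^3$, while $\kappa^2\varepsilon_0=4$. Hence $H(\infty)=\kappa^2(\varepsilon-\varepsilon_0)$. Equations (4) and (5) give

$$
\dot H=\tfrac14S^3h\left(\dot\chi^2+\beta b^2\chi^2+2V\right)-\tfrac{\sqrt6}{2}\,S^3\zeta(1-\zeta)\,\beta b\chi^2 .
$$

On the background (8), to quadratic order in $\chi$, the right side is $\frac14\Omega(\dot\chi^2+M\chi^2)$. This is the derivative of $\frac14\Omega\chi\dot\chi$. Let $\xi_L=\xi_+-L$. By Appendix A and dominated convergence,

$$
H(\infty)=H(\xi_L)-\tfrac14\Phi^2\,\Omega\chi_0\dot\chi_0\big|_{\xi_L}+o(\Lambda_n). \tag{22}
$$

To evaluate $H(\xi_L)$ we compare with the extremal brane at the same value of $h$, marking its variables with a subscript $0$. Let $\eta=y-y_0(h)$. The extremal brane is an invariant curve of (4), and the equations for $y$ and $h$ are even in the scalar. Therefore, on $I$,

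$$
\eta'=-(2+O(\delta))\,\eta+O(\tau+\mathcal N).
$$

Section IV C gives $\tau+\mathcal N\le C\Lambda_n(1+\xi_+-\xi)^2e^{\xi_+-\xi}$. Integrating from $\xi_-$, we find that at $\xi_L$

$$
\tau+\mathcal N+|\eta|\le C\Lambda_nL^2e^L,\qquad h\asymp e^{-L}.
$$

The constraint gives $E^2-E_0^2=P-4h(w-w_0)$, where $w-w_0=O(\tau+\mathcal N+|\eta|)$. On the extremal brane $f=h^2$ and

$$
\frac{df}{d(E^2)}=-\frac{1-\zeta}{2\zeta}=-\frac{h}{2\sqrt6}\,\big(1+O(h)\big).
$$

It follows that

$$
H(\xi_L)=-\frac{\Phi^2\,\Omega}{2\sqrt6}\left(\tfrac12\dot\chi_0^2+\tfrac34\chi_0^2\right)+O(\Lambda_nL^2e^{-L})+o(\Lambda_n).
$$

Inserting this in (22) completes a square:

$$
H(\infty)=-\frac{\Phi^2}{4\sqrt6}\;\Omega\left(\dot\chi_0+\psi_c\chi_0\right)^2\Big|_{\xi_L}+O(\Lambda_nL^2e^{-L})+o(\Lambda_n).
$$

By (19), $\Omega(\dot\chi_0+\psi_c\chi_0)^2\to6\sqrt6\,\gamma^2$ at the extremal horizon. Taking $\nu\to0$ and then $L\to\infty$ gives (2).
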